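\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\tZ}{\tilde{\mathcal{Z}}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Density of MZ and interpolating families]{Density of Marcinkiewicz-Zygmund and interpolating families on the sphere by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 94A20; Secondary 33C55, 41A17, 60D05}
\keywords{Spherical harmonics; Marcinkiewicz-Zygmund inequalities; Interpolation; Landau densities; Dead leaves model}

\begin{abstract}
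We give an elementary proof of Marzo's necessary density conditions for
$L^{p}$ Marcinkiewicz-Zygmund and interpolating families in $\Sd$, for all
$1\le p\le\infty$. We patch together random rotations of the points in one
cap and compare the size of the resulting set with the dimension of a space
of polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Let $d\ge1$. We equip the unit sphere $\Sd\subset\R^{d+1}$ with its geodesic
distance $d(x,y)$ and its rotation invariant probability measure $\sigma$.
The norm of $L^{p}(\sigma)$ is written $\|\cdot\|_{p}$, and
$B(u,\theta)=\{x\in\Sd:d(x,u)<\theta\}$ is the cap of center $u$ and radius
$\theta>0$. The spherical harmonics of degree at most $L$ span a space
$\Pi_{L}$ of dimension
$$\pi_{L}=\frac{d+2L}{d}\binom{d+L-1}{L}.$$
A \emph{triangular family} $\Z$ consists of a finite list
$\Z(L)=\{z_{Lj}\}_{j=1}^{m_{L}}$ of points of $\Sd$ for each integer $L\ge0$.

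\begin{definition}\label{def-MZ}
For $1\le p<\infty$, the family $\Z$ is
$L^{p}$-\textbf{Marcinkiewicz-Zygmund} ($L^{p}$-MZ) when
\begin{equation}\label{MZ}
\frac{C^{-1}}{\pi_{L}}\sum_{z\in\Z(L)}|Q(z)|^{p}\le\|Q\|_{p}^{p}
\le\frac{C}{\pi_{L}}\sum_{z\in\Z(L)}|Q(z)|^{p},\qquad Q\in\Pi_{L},
\end{equation}
with $C$ independent of $L$ and $Q$. For $p=\infty$ the requirement is
$\|Q\|_{\infty}\le C\max_{z\in\Z(L)}|Q(z)|$.
\end{definition}

\begin{definition}\label{def-interp}
The family $\Z$ is $L^{p}$-\textbf{interpolating} when, for any data with
$$\sup_{L}\frac{1}{\pi_{L}}\sum_{j=1}^{m_{L}}|c_{Lj}|^{p}<\infty
\qquad\Bigl(\sup_{L,j}|c_{Lj}|<\infty\ \text{ if }p=\infty\Bigr),$$
one can find $Q_{L}\in\Pi_{L}$ with $Q_{L}(z_{Lj})=c_{Lj}$ for all $L,j$ and
$\sup_{L}\|Q_{L}\|_{p}<\infty$.
\end{definition}

These properties force $m_{L}\ge\pi_{L}$ and $m_{L}\le\pi_{L}$, respectively.
The bound on $\|Q_{L}\|_{p}$ is left implicit in the preprint version of
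\cite{M}, whose proofs use it, and is explicit in \cite{MO}. It cannot be
omitted, since $\Pi_{L}$ interpolates on any $L+1$ distinct points, however
close together.

\begin{definition}
A set is $t$-separated if any two of its points are at distance at least $t$.
The family $\Z$ is \textbf{uniformly separated} if, for some $\e>0$, we have
$d(z_{Lj},z_{Lk})\ge\e/(L+1)$ for all $L$ and all $j\ne k$.
\end{definition}

\begin{definition}
The lower and upper \textbf{densities} of $\Z$ are
\begin{align*}
D^{-}(\Z)&=\liminf_{\alpha\to\infty}\,\liminf_{L\to\infty}\,
\alpha^{-d}\min_{u\in\Sd}\#\bigl(\Z(L)\cap B(u,\tfrac{\alpha}{L+1})\bigr),\\
D^{+}(\Z)&=\limsup_{\alpha\to\infty}\,\limsup_{L\to\infty}\,
\alpha^{-d}\max_{u\in\Sd}\#\bigl(\Z(L)\cap B(u,\tfrac{\alpha}{L+1})\bigr).
\end{align*}
\end{definition}

The purpose of this note is to give a simple proof of the following theorem
of J.~Marzo \cite[Theorem 1.6]{M}.

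\begin{theorem}\label{teo}
Let $1\le p\le\infty$ and put
$$D_{d}=\frac{2}{d!\,d\sqrt{\pi}}\,
\frac{\Gamma(\frac{d+1}{2})}{\Gamma(\frac{d}{2})}.$$
\begin{enumerate}
\item Every $L^{p}$-MZ family has a uniformly separated $L^{p}$-MZ subfamily
$\tZ$ with $D^{-}(\tZ)\ge D_{d}$.
\item Every $L^{p}$-interpolating family $\Z$ is uniformly separated and has
$D^{+}(\Z)\le D_{d}$.
\end{enumerate}
\end{theorem}

The model for this result is H.~Landau's theorem for Paley-Wiener spaces
\cite{L}. Marcinkiewicz-Zygmund families on the circle were studied by
J.~Ortega-Cerd\`a and J.~Saludes \cite{OS}, and the constant $D_{d}$ was shown
to be sharp in \cite{MO}. The proof in \cite{M} has three stages. It obtains
separation by means of harmonic extensions and Carleson measures. It then
reduces to $p=2$ by changing the degree slightly and interpolating operators.
Finally it counts the large eigenvalues of a concentration operator, as Landau
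did, using asymptotics of Jacobi polynomials. The $L^{2}$ theory has since been
extended to compact manifolds \cite{OP}, line bundles \cite{LO} and real
algebraic varieties \cite{BO}. For convex bodies see the recent paper \cite{H},
where the number of points is again compared with the trace of a concentration
operator.

There are two well-known shorter routes to Landau's theorem. One is the
comparison method of J.~Ramanathan and T.~Steger \cite{RS,GR}, which needs
reference sets of nearly critical density. The other, the simplest we know of,
is the argument with dual frames of S.~Nitzan and A.~Olevskii \cite{NO}; see
\cite{FGHKR} for its general form and its earlier sources. Both are Hilbert
space arguments. On the sphere they would replace only the last of the three
stages, and they would still need an estimate for the decay of the reproducing
kernel.

Our proof uses no reproducing kernel, duality or spectral theory, and it has no
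reduction to $p=2$. The idea is that the trivial global inequalities
$m_{L}\ge\pi_{L}$ and $m_{L}\le\pi_{L}$ can be made to yield the local ones.
Take the points of $\Z(L)$ in a single cap and spread rotated copies of them
over the whole sphere. If $\Z$ is MZ and the copies overlap a little, we get a
set of uniqueness for a slightly smaller degree. If $\Z$ is interpolating and
the copies are kept a little apart, we get a set of interpolation for a
slightly larger degree. Caps do not tile the sphere, but if the copies are
placed at random and each is trimmed by the earlier ones, the expected number
of points is the sum of a geometric series. Apart from standard facts about
$\Pi_{L}$, the only result we quote is Bernstein's inequality for trigonometric
polynomials.

The ingredients have precedents. Localizing by multiplication with a peaked
function goes back at least to A.~Beurling \cite{B} and is used on the sphere
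in \cite{M,MO}. Gluing pieces of frames is the subject of quilted frames and
frame surgery \cite{Do,R}, and local sampling systems are also assembled in
\cite{H}. The random trimming is a version of G.~Matheron's dead leaves model
\cite{Ma,Pen}, and the counting is the same as for B.~Mat\'ern's hard-core
processes \cite{Mt}. What is new, as far as we know, is the use of such a
construction to deduce the density conditions from a dimension count.

Section~\ref{SecPoly} contains the estimates for polynomials, and
Section~\ref{SecPatch} the random construction. Separation is treated in
Section~\ref{SecFam}, which is the only place where $p$ plays a role. In
Section~\ref{SecProofs} we state two counting lemmas, deduce
Theorem~\ref{teo}, and then prove the lemmas.

\section{Spherical Polynomials}\label{SecPoly}

In this section $C$ depends only on $d$. For real $t\ge0$ we write
$\Pi_{t}=\Pi_{\lfloor t\rfloor}$ and $\pi_{t}=\dim\Pi_{t}$. The space $\Pi_{t}$
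consists of the restrictions to $\Sd$ of the polynomials of degree at most $t$
on $\R^{d+1}$ \cite[Chapter IV]{SW}. Hence it is rotation invariant, and
$\Pi_{s}\cdot\Pi_{t}\subset\Pi_{s+t}$.

Let $V(\theta)=\sigma(B(u,\theta))$. For $0<\theta\le\pi$,
$$V(\theta)=\frac{\Gamma(\frac{d+1}{2})}{\sqrt{\pi}\,\Gamma(\frac d2)}
\int_{0}^{\theta}\sin^{d-1}t\,dt,$$
which is comparable to $\theta^{d}$. Since $\pi_{L}/L^{d}\to2/d!$, for
$a,b>0$ we have
\begin{equation}\label{limit}
\pi_{aL}\,V(\theta_{L})\longrightarrow D_{d}\,a^{d}b^{d}
\qquad\text{if }L\to\infty\text{ and }L\theta_{L}\to b.
\end{equation}

Bernstein's inequality \cite[Chapter X]{Zy} states that
$\|T'\|_{\infty}\le L\|T\|_{\infty}$ for a trigonometric polynomial $T$ of
degree at most $L$. On a great circle it gives
\begin{equation}\label{bern}
|Q(x)-Q(y)|\le L\,d(x,y)\,\|Q\|_{\infty},\qquad Q\in\Pi_{L}.
\end{equation}
For $L\ge1$ it follows that $|Q|\ge\frac12\|Q\|_{\infty}$ on a cap of radius
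$1/(2L)$. This proves Nikolskii's inequality
\begin{equation}\label{nik}
\|Q\|_{\infty}\le CL^{d/p}\|Q\|_{p},\qquad Q\in\Pi_{L},\quad 1\le p\le\infty.
\end{equation}

We also need polynomials that peak at a given point. For real $n>0$ let
$m=\lfloor n/(d+1)\rfloor$ and define
$$w^{n}_{x}(y)=\Bigl(\frac{1}{2m+1}\sum_{|k|\le m}\cos k\theta\Bigr)^{d+1}
=\Bigl(\frac{\sin(m+\frac12)\theta}{(2m+1)\sin\frac{\theta}{2}}\Bigr)^{d+1},
\qquad\theta=d(x,y).$$
This is a polynomial of degree at most $n$ in $\cos\theta=\langle x,y\rangle$,
so $w_{x}^{n}\in\Pi_{n}$. As $\sin(\theta/2)\ge\theta/\pi$ and
$2m+1>n/(d+1)$, we have
\begin{equation}\label{peak}
w^{n}_{x}(x)=1,\qquad w^{n}_{x}(y)=w^{n}_{y}(x),\qquad
|w^{n}_{x}(y)|\le\min\bigl\{1,\,C(n\,d(x,y))^{-d-1}\bigr\}.
\end{equation}
Integration in polar coordinates gives
\begin{equation}\label{peakint}
\|w_{x}^{n}\|_{p}^{p}\le\|w_{x}^{n}\|_{1}\le Cn^{-d},\qquad 1\le p<\infty.
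\end{equation}

\begin{lemma}\label{tail}
Let $0<\e,\delta\le1$ and $L,s\ge1$. If $X\subset\Sd$ is $\e/L$-separated and
$x\in\Sd$, then
$$\sum_{y\in X\setminus B(x,s/L)}|w_{x}^{\delta L}(y)|
\le\frac{C}{\e^{d}\delta^{d+1}s}.$$
\end{lemma}

\begin{proof}
The caps of radius $\e/(2L)$ around the points of $X$ are disjoint. Comparing
volumes, $\#(X\cap B(x,t/L))\le C(t/\e)^{d}$ for $t\ge1$. By \eqref{peak}, the
points with $2^{k}s\le L\,d(x,y)<2^{k+1}s$ contribute at most
$C(2^{k}s/\e)^{d}(2^{k}s\delta)^{-d-1}$. Now sum over $k\ge0$.
\end{proof}

\section{Random Patching}\label{SecPatch}

Let $\rho_{1},\rho_{2},\dots$ be independent random rotations, each distributed
according to the Haar probability measure of $SO(d+1)$. Given a finite set
$Y\subset\Sd$, a point $u\in\Sd$ and a radius $\theta>0$, define centers and
patches by
\begin{equation}\label{patch}
u_{i}=\rho_{i}u,\qquad
Y_{i}=\rho_{i}Y\setminus\bigcup_{k<i}B(u_{k},\theta),\qquad i\ge1.
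\end{equation}

\begin{proposition}\label{prop}
The sequence $(u_{i})$ is almost surely dense in $\Sd$, and
$$\mathbb{E}\sum_{i\ge1}\#Y_{i}=\frac{\#Y}{V(\theta)}.$$
\end{proposition}

\begin{proof}
The $u_{i}$ are independent with law $\sigma$, so almost surely they visit
every cap in a countable base of the topology. For $y\in Y$, the point
$\rho_{i}y$ belongs to $Y_{i}$ exactly when none of $u_{1},\dots,u_{i-1}$ lies
in $B(\rho_{i}y,\theta)$. Conditionally on $\rho_{i}$, this has probability
$(1-V(\theta))^{i-1}$. Sum over $y$ and $i$.
\end{proof}

\section{Separation of MZ and interpolating families}\label{SecFam}

Here we prove the separation statements in Theorem~\ref{teo}, and we draw from
each hypothesis a consequence in which $p$ no longer appears. Constants may
depend on $d$, $p$ and $\Z$, but on nothing else.

As in \cite[Theorem 4.7]{M}, we thin out an MZ family by passing to a fine net.
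We control the error by $\|Qw_{z}^{L}\|_{\infty}$, which is a variant of
Peetre's maximal function \cite{Pe}.

\begin{proposition}\label{sepMZ}
Every $L^{p}$-MZ family $\Z$ has a uniformly separated $L^{p}$-MZ subfamily
$\tZ$. Moreover, there is a constant $M$ such that
\begin{equation}\label{weak}
\|Q\|_{\infty}\le M\sum_{z\in\tZ(L)}|Q(z)|,\qquad Q\in\Pi_{L},\quad L\ge1.
\end{equation}
\end{proposition}

\begin{proof}
For $L=0$ keep a single point. For $L\ge1$ let $\tZ(L)$ be a maximal
$\e/L$-separated subset of $\Z(L)$, where $0<\e\le1/2$ will be chosen below;
the constants $C$ do not depend on $\e$. To each $z\in\Z(L)$ assign a point
$\tilde z\in\tZ(L)$ with $d(z,\tilde z)<\e/L$. Let $Q\in\Pi_{L}$.

If $p=\infty$, then \eqref{bern} gives
$\|Q\|_{\infty}\le C\max_{\tZ(L)}|Q|+C\e\|Q\|_{\infty}$, and for small $\e$ the
last term can be absorbed.

Suppose that $p<\infty$, and write $w_{z}=w_{z}^{L}$. The first inequality in
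\eqref{MZ}, applied to $w_{y}$, together with \eqref{peakint} gives
\begin{equation}\label{overlap}
\sum_{z\in\Z(L)}|w_{z}(y)|^{p}=\sum_{z\in\Z(L)}|w_{y}(z)|^{p}\le C,
\qquad y\in\Sd.
\end{equation}
We use this twice. First, $|w_{z}(\tilde z)|\ge1/2$ by \eqref{bern}, so the map
$z\mapsto\tilde z$ is at most $C$-to-one. Second, \eqref{nik} for
$Qw_{z}\in\Pi_{2L}$ yields
$$\sum_{z\in\Z(L)}\|Qw_{z}\|_{\infty}^{p}
\le CL^{d}\int_{\Sd}|Q|^{p}\sum_{z\in\Z(L)}|w_{z}|^{p}\,d\sigma
\le C\pi_{L}\|Q\|_{p}^{p}.$$
Now apply \eqref{bern} to $Qw_{z}$ to get
$$|Q(z)|=|(Qw_{z})(z)|\le|Q(\tilde z)|+2\e\|Qw_{z}\|_{\infty}.$$
Inserting this in the second inequality of \eqref{MZ}, we obtain
$$\|Q\|_{p}^{p}\le\frac{C}{\pi_{L}}\sum_{z\in\tZ(L)}|Q(z)|^{p}
+C\e^{p}\|Q\|_{p}^{p},$$
and again the last term is absorbed for small $\e$. The first inequality in
\eqref{MZ} passes to any subfamily. Thus $\tZ$ is $L^{p}$-MZ.

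Finally, for every $p$, \eqref{nik} and the MZ inequality bound
$\|Q\|_{\infty}$ by a constant times the $\ell^{p}$ norm of $Q|_{\tZ(L)}$. That
norm is at most the $\ell^{1}$ norm, which proves \eqref{weak}.
\end{proof}

By a \emph{Lagrange polynomial} for a point $x$ of a set $X$ we mean a
polynomial equal to $1$ at $x$ and to $0$ at the other points of $X$. The next
argument is essentially that of \cite[Theorem 4.10]{M}.

\begin{proposition}\label{sepInt}
Let $\Z$ be $L^{p}$-interpolating. There is a constant $M$ such that, for
$L\ge1$, each point of $\Z(L)$ has a Lagrange polynomial $\ell\in\Pi_{L}$ with
$\|\ell\|_{\infty}\le M$. Moreover, $\Z$ is uniformly separated.
\end{proposition}

\begin{proof}
By Definition~\ref{def-interp}, the points of $\Z(L)$ are distinct and have
Lagrange polynomials in $\Pi_{L}$. Let $N_{Lj}$ be the least $L^{p}$ norm of
such a polynomial for $z_{Lj}$. In each nonempty $\Z(L)$ prescribe the value
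$\pi_{L}^{1/p}$ at a point where $N_{Lj}$ is largest, and $0$ at the other
points. These data are admissible, and any interpolant has
$\|Q_{L}\|_{p}\ge\pi_{L}^{1/p}\max_{j}N_{Lj}$. Hence
$N_{Lj}\le C\pi_{L}^{-1/p}$ for all $L$ and $j$, and \eqref{nik} gives the
first claim. Applying \eqref{bern} to these polynomials, we find
$1\le ML\,d(z_{Lj},z_{Lk})$ for $j\ne k$ and $L\ge1$. For $L=0$ there is at
most one point.
\end{proof}

\section{Proofs}\label{SecProofs}

Fix $0<\e\le1$, $M\ge1$ and $0<\delta<1$. For $L\ge1$ we now write
$w_{x}=w_{x}^{\delta L}$. By Lemma~\ref{tail} there is $s\ge1$, depending only
on $d,\e,M,\delta$, such that, with $h=s/L$,
\begin{equation}\label{half}
M\sum_{y\in X\setminus B(x,h)}|w_{x}(y)|\le\frac12
\end{equation}
for every $\e/L$-separated set $X$ and every $x\in\Sd$.

\begin{lemma}\label{lema1}
Let $X$ be $\e/L$-separated, and suppose that
$\|Q\|_{\infty}\le M\sum_{y\in X}|Q(y)|$ for all $Q\in\Pi_{L}$. Then, for
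$u\in\Sd$ and $r>2h$,
$$\#(X\cap B(u,r))\ge\pi_{(1-\delta)L}\,V(r-2h).$$
\end{lemma}

\begin{lemma}\label{lema2}
Let $X$ be $\e/L$-separated, and suppose that each of its points has a Lagrange
polynomial in $\Pi_{L}$ bounded by $M$. Then, for $u\in\Sd$ and $r>0$,
$$\#(X\cap B(u,r))\le\pi_{(1+\delta)L}\,V(r+h).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{teo}]
Let $\Z$ be $L^{p}$-MZ and let $\tZ$ be given by Proposition~\ref{sepMZ}. The
sets $X=\tZ(L)$, $L\ge1$, satisfy the hypotheses of Lemma~\ref{lema1} with $\e$
and $M$ independent of $L$. Take $\alpha>2s$ and $r=\alpha/(L+1)$. Then
$L(r-2h)\to\alpha-2s$, so the lemma and \eqref{limit} give
$$\liminf_{L\to\infty}\,\min_{u\in\Sd}
\#\bigl(\tZ(L)\cap B(u,\tfrac{\alpha}{L+1})\bigr)
\ge D_{d}(1-\delta)^{d}(\alpha-2s)^{d}.$$
If $\Z$ is $L^{p}$-interpolating, it is uniformly separated by
Proposition~\ref{sepInt}, and Lemma~\ref{lema2} gives in the same way
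$$\limsup_{L\to\infty}\,\max_{u\in\Sd}
\#\bigl(\Z(L)\cap B(u,\tfrac{\alpha}{L+1})\bigr)
\le D_{d}(1+\delta)^{d}(\alpha+s)^{d}.$$
In both cases divide by $\alpha^{d}$, let $\alpha\to\infty$, and then let
$\delta\to0$.
\end{proof}

It remains to prove the lemmas. In both proofs we use the patches
\eqref{patch} with $Y=X\cap B(u,r)$, so that
$\rho_{i}Y=\rho_{i}X\cap B(u_{i},r)$, and we put $W=\bigcup_{i}Y_{i}$. Each set
$\rho_{i}X$ satisfies the same hypotheses as $X$, because $\Pi_{L}$ is rotation
invariant.

\begin{proof}[Proof of Lemma \ref{lema1}]
Take $\theta=r-2h$, and consider an outcome for which $(u_{i})$ is dense. We
claim that a polynomial $Q\in\Pi_{(1-\delta)L}$ vanishing on $W$ is zero.

Choose $x$ with $|Q(x)|=\|Q\|_{\infty}$, and let $i$ be the first index with
$d(x,u_{i})<r-h$. The cap $B(x,h)$ is contained in $B(u_{i},r)$, and it is
disjoint from $B(u_{k},r-2h)$ for every $k<i$. Therefore
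$\rho_{i}X\cap B(x,h)\subset Y_{i}$, and $Q$ vanishes on this set. The
hypothesis for $\rho_{i}X$, applied to $Qw_{x}\in\Pi_{L}$, and \eqref{half}
give
$$\|Q\|_{\infty}=|(Qw_{x})(x)|
\le M\sum_{y\in\rho_{i}X\setminus B(x,h)}|Q(y)|\,|w_{x}(y)|
\le\tfrac12\|Q\|_{\infty}.$$
This proves the claim.

Consequently $\sum_{i}\#Y_{i}\ge\#W\ge\pi_{(1-\delta)L}$ almost surely. Taking
expectations, Proposition~\ref{prop} gives
$\#Y/V(r-2h)\ge\pi_{(1-\delta)L}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lema2}]
Take $\theta=r+h$. For $k<i$, the patch $Y_{k}$ lies in $B(u_{k},r)$, while
$Y_{i}$ avoids $B(u_{k},r+h)$. So points of different patches are at distance
at least $h\ge\e/L$. In particular the patches are disjoint, and $W$ is
$\e/L$-separated, hence finite.

For $x\in Y_{i}$ let $\ell_{x}\in\Pi_{L}$ be a Lagrange polynomial for $x$ in
$\rho_{i}X$ with $\|\ell_{x}\|_{\infty}\le M$, and put
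$F_{x}=\ell_{x}w_{x}\in\Pi_{(1+\delta)L}$. Then $F_{x}(x)=1$. The other points
of $W\cap B(x,h)$ belong to $Y_{i}\subset\rho_{i}X$, so $F_{x}$ vanishes at
them. By \eqref{half} for the set $W$,
$$\sum_{y\in W\setminus\{x\}}|F_{x}(y)|
\le M\sum_{y\in W\setminus B(x,h)}|w_{x}(y)|\le\tfrac12.$$
The matrix $(F_{x}(y))_{x,y\in W}$ is thus strictly diagonally dominant, and so
the polynomials $F_{x}$ are linearly independent.

Consequently $\sum_{i}\#Y_{i}=\#W\le\pi_{(1+\delta)L}$ for every outcome.
Taking expectations, Proposition~\ref{prop} gives
$\#Y/V(r+h)\le\pi_{(1+\delta)L}$.
\end{proof}

\begin{remark}
The argument relies on the transitive action of the rotations and on products
of polynomials, so it does not replace the Hilbert space methods in the
generality of \cite{OP,FGHKR}. Those methods also give a better rate in
$\alpha$ when $p=2$. Here $s$ is of order $\delta^{-d-1}$, and the choice
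$\delta=\alpha^{-1/(d+2)}$ gives a relative error $O(\alpha^{-1/(d+2)})$,
whereas the trace estimate of \cite{M} gives $O(\alpha^{-1}\log\alpha)$. The
rate plays no part in Theorem~\ref{teo}.
\end{remark}

\begin{thebibliography}{FGHKR}

\bibitem[BO]{BO} R. J. Berman and J. Ortega-Cerd\`a, \emph{Sampling of real
multivariate polynomials and pluripotential theory}, Amer. J. Math.
\textbf{140} (2018), 789--820.

\bibitem[B]{B} A. Beurling, \emph{The collected works of Arne Beurling, Vol. 2:
Harmonic analysis}, Birkh\"auser, Boston, 1989, 341--365.

\bibitem[D]{Do} M. D\"orfler, \emph{Quilted Gabor frames: a new concept for
adaptive time-frequency representation}, arXiv:0912.2363.

\bibitem[FGHKR]{FGHKR} H. F\"uhr, K. Gr\"ochenig, A. Haimi, A. Klotz and
J. L. Romero, \emph{Density of sampling and interpolation in reproducing kernel
Hilbert spaces}, J. London Math. Soc. \textbf{96} (2017), 663--686.

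\bibitem[GR]{GR} K. Gr\"ochenig and H. Razafinjatovo, \emph{On Landau's
necessary density conditions for sampling and interpolation of band-limited
functions}, J. London Math. Soc. \textbf{54} (1996), 557--565.

\bibitem[H]{H} X. Huang, \emph{Polynomial spaces are locally Paley-Wiener:
spectral geometry and sampling redundancy}, arXiv:2611.25844.

\bibitem[L]{L} H. J. Landau, \emph{Necessary density conditions for sampling
and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967),
37--52.

\bibitem[LO]{LO} N. Lev and J. Ortega-Cerd\`a, \emph{Equidistribution estimates
for Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016),
425--464.

\bibitem[M]{M} J. Marzo, \emph{Marcinkiewicz-Zygmund inequalities and
interpolation by spherical harmonics}, J. Funct. Anal. \textbf{250} (2007),
559--587; arXiv:math/0611503.

\bibitem[MO]{MO} J. Marzo and J. Ortega-Cerd\`a, \emph{Equidistribution of the
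Fekete points on the sphere}, arXiv:0808.1202.

\bibitem[Mt]{Mt} B. Mat\'ern, \emph{Spatial variation}, 2nd ed., Lecture Notes
in Statistics 36, Springer, Berlin, 1986.

\bibitem[Mh]{Ma} G. Matheron, \emph{Mod\`ele s\'equentiel de partition
al\'eatoire}, technical report, Centre de Morphologie Math\'ematique,
Fontainebleau, 1968.

\bibitem[NO]{NO} S. Nitzan and A. Olevskii, \emph{Revisiting Landau's density
theorems for Paley-Wiener spaces}, C. R. Math. Acad. Sci. Paris \textbf{350}
(2012), 509--512.

\bibitem[OP]{OP} J. Ortega-Cerd\`a and B. Pridhnani, \emph{Beurling-Landau's
density on compact manifolds}, J. Funct. Anal. \textbf{263} (2012), 2102--2140.

\bibitem[OS]{OS} J. Ortega-Cerd\`a and J. Saludes, \emph{Marcinkiewicz-Zygmund
inequalities}, J. Approx. Theory \textbf{145} (2007), 237--252.

\bibitem[Pe]{Pe} J. Peetre, \emph{On spaces of Triebel-Lizorkin type}, Ark.
Mat. \textbf{13} (1975), 123--130.

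\bibitem[Pn]{Pen} M. D. Penrose, \emph{Leaves on the line and in the plane},
arXiv:1806.03696.

\bibitem[RS]{RS} J. Ramanathan and T. Steger, \emph{Incompleteness of sparse
coherent states}, Appl. Comput. Harmon. Anal. \textbf{2} (1995), 148--153.

\bibitem[R]{R} J. L. Romero, \emph{Surgery of spline-type and molecular
frames}, arXiv:0909.0050.

\bibitem[SW]{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier
analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem[Z]{Zy} A. Zygmund, \emph{Trigonometric series}, Vol. II, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
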